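\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\Wedge}{\Lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\Sym}{{\textstyle\bigodot^2}}

\begin{document}

\title{Quadratic relations among Killing fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the kernel of the quadratic mapping from Killing fields to Killing
two-tensors on every Riemannian or Lorentzian manifold. It is determined by the
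isotropy algebra at a generic point, and we classify the metrics for which it
is non-zero. The description by isotropy fails for metrics of index two.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $M$ be a connected smooth manifold of dimension $n$ with a torsion-free
connection~$\nabla$. We write $\Wedge^k$ for the bundle of $k$-forms and use
abstract indices where convenient. The spaces of {\em Killing $1$-forms\/} and
{\em Killing $2$-tensors\/} are
$$K^1=\{\sigma_b\mid\nabla_{(a}\sigma_{b)}=0\}\quad\mbox{and}\quad
K^2=\{\sigma_{bc}=\sigma_{(bc)}\mid\nabla_{(a}\sigma_{bc)}=0\}.$$
When $\nabla$ comes from a metric, we identify $K^1$ with the Lie algebra of
Killing fields. The symmetric product gives a linear mapping
\begin{equation}\label{quadratic}\Sym K^1\longrightarrow K^2.\end{equation}
Its cokernel measures the {\em hidden symmetries}, which are now well understood
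on Riemannian symmetric spaces. Matveev and Nikolayevsky~\cite{MN} found them
on quaternionic projective spaces and the Cayley plane, and Eastwood and
Leistner~\cite{EL} found them on $E_6/F_4$. The classical spaces are surveyed
in~\cite{MNN}, and Jentsch~\cite{J} gives generators for the Killing tensors of
all ranks.

Our subject is the kernel of (\ref{quadratic}), whose elements we call {\em
relations}. In $\R^3$, for example, linear momentum is orthogonal to angular
momentum. On a compact Lie group, the left and right momenta have equal length.
The dimension of the kernel is known in the following cases:
$$\begin{tabular}{rl}
constant curvature&\enskip$\binom{n+1}4$, see \cite{Ta,Th},\\[2pt]
compact simple Lie groups&\enskip$1$, see \cite{EL,J},\\[2pt]
other irreducible symmetric spaces of compact type&\enskip$0$, see
\cite[Corollary~3]{EL}.
\end{tabular}$$
For a general connection, Eastwood and Leistner show that the kernel injects
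into the Killing-Yano $3$-forms. Their classification combines this with the
description of such forms on symmetric spaces~\cite{BMS}, or alternatively with
an algebraic theorem of Nagy~\cite{N}. Relations of higher degree on symmetric
spaces are studied in~\cite{J}.

Here we determine the kernel for all Riemannian and Lorentzian metrics. No local
symmetry, homogeneity, irreducibility, completeness, or analyticity is assumed.
We begin in \S\ref{prolongation} by identifying, for any connection, exactly
which Killing-Yano forms come from relations (Theorem~\ref{KY}). Our main
result, Theorem~\ref{kernel}, says that in Riemannian or Lorentzian signature the
kernel can be read off from the isotropy algebra $\fh\subseteq\Wedge^2$ at one
generic point:
$$\{\mbox{relations}\}\;\cong\;
\big(\Wedge^3\cap(\Wedge^1\otimes\fh)\big)\;\oplus\;
\big(\Wedge^4\cap(\Wedge^2\otimes\fh)\big).$$
The right hand side is computed in \S\ref{algebra}. Theorem~\ref{metrics} then
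lists the metrics with a non-zero relation. Near a generic point, each is a
warped product whose fibre is a space of constant curvature and dimension at
least three, a compact simple Lie group, or the dual of such a group; or else it
is a warped plane wave with a rotational symmetry. Among the consequences,
(\ref{quadratic}) is injective for every four-dimensional spacetime that is not
conformally flat. It is also injective for every Riemannian metric with
irreducible holonomy other than $\so(n)$, apart from the simple groups and their
duals. This last statement contains \cite[Corollary~3]{EL}.

The algebra in Euclidean signature rests on the theorem of Nagy~\cite{N} and
Olmos and Reggiani~\cite{OR}, whose relevance to (\ref{quadratic}) was noticed
in~\cite{EL}. What is new is that every form allowed by the isotropy algebra is
realised by a relation, the resulting normal forms, and the treatment of null
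isotropy. Theorem~\ref{kernel} holds for any Lie algebra of Killing fields. In
an appendix \S\ref{appendix} we show that, in this generality, its range of
signatures cannot be enlarged. We also show that isotropy does not determine
the relations of degree four. We do not classify relations of higher degree.

\section{Prolongation}\label{prolongation}

In this section $\nabla$ is any torsion-free connection. We fix a subspace
$\fg\subseteq K^1$ and write $N\subseteq\Sym\fg$ for its space of relations.
Exterior products are normalised so that contraction $\iota_v$ with a vector is
an antiderivation.

\subsection{Killing one-forms}
A $1$-form $\sigma$ is Killing if and only if $(\sigma,\mu)$, with
$\mu=\nabla\sigma$, is a section of $\Wedge^1\oplus\Wedge^2$ that is parallel
for the connection
\begin{equation}\label{connection}
(\sigma_b,\mu_{bc})\longmapsto
\big(\nabla_a\sigma_b-\mu_{ab},\;\nabla_a\mu_{bc}-R_{bc}{}^d{}_a\sigma_d\big);
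\end{equation}
see \cite{K1} or \cite[Theorem~2]{EL}. Thus $\fg$ spans a parallel subbundle,
whose fibre $\fg_p\subseteq\Wedge^1_p\oplus\Wedge^2_p$ is a copy of~$\fg$. Put
$$\fh_p=\{\mu\mid(0,\mu)\in\fg_p\}.$$
We call $p$ {\em regular\/} if $\dim\fh$ is constant near~$p$. By
semicontinuity, the regular points are open and dense. Near such a point $\fh$
is a smooth subbundle of~$\Wedge^2$. Applying (\ref{connection}) to $(0,h)$
shows that
\begin{equation}\label{key}
(-\iota_vh,\nabla_vh)\in\fg_p\quad\mbox{for every local section $h$ of $\fh$ and
every $v\in T_pM$.}
\end{equation}
The {\em skew prolongations\/} of a space $\fh$ of $2$-forms are
$$\fh^{[1]}=\{\phi\in\Wedge^3\mid\iota_v\phi\in\fh\ \ \forall v\},\qquad
\fh^{[2]}=\{\rho\in\Wedge^4\mid\iota_v\rho\in\fh^{[1]}\ \ \forall v\}.$$

\subsection{Relations}
Fix $p\in M$ and write $T=T_pM$. An element $q\in\Sym\fg_p$ is a quadratic form
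on $T\oplus\Wedge^2T$, which we expand as
$$q(v,\alpha)=s(v,v)+2\phi(v,\alpha)+\rho(\alpha,\alpha).$$
For the square of $(\sigma,\mu)$, the components are $s_{bc}=\sigma_b\sigma_c$,
$\phi_{bcd}=\sigma_b\mu_{cd}$, and $\rho_{bcde}=\mu_{bc}\mu_{de}$. The next lemma
is a pointwise version of \cite[Corollary~1]{EL}.

\begin{lemma}\label{jets}
At any point $p$, the assignment $q\mapsto(\phi,\rho)$ identifies $N$ with the
space of pairs $(\phi,\rho)\in\fh_p^{[1]}\oplus\Wedge^4_p$ such that
\begin{equation}\label{lifting}
\big(\phi(y,z,\cdot\,),\,\rho(y,z,\cdot\,,\cdot\,)\big)\in\fg_p
\quad\mbox{for all }y,z\in T.
\end{equation}
In particular, there is an exact sequence\/
$0\to\fh_p^{[2]}\to N\to\fh_p^{[1]}$.
\end{lemma}
\begin{proof}
Transport $v\in T$ in parallel along the geodesic $\exp(ty)$. By
(\ref{connection}), the value of a Killing $1$-form on this vector is
$$\sigma(v)+t\mu(y,v)+\tfrac12t^2\sigma(r)+O(t^3),$$
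where $\sigma,\mu$ are taken at $p$ and the vector $r$ depends only on $y$, $v$,
and the curvature. The Killing $2$-tensor defined by $q$ therefore takes the
value
$$s(v,v)+2t\,\phi(v,y\wedge v)
+t^2\big(\rho(y\wedge v,y\wedge v)+s(v,r)\big)+O(t^3).$$
A Killing $2$-tensor is determined by its $2$-jet at one
point~\cite[Theorem~3]{EL}. So $q$ is a relation if and only if $s$,
$\phi(v,y\wedge v)$, and $\rho(y\wedge v,y\wedge v)$ vanish identically. The last
two conditions say that $\phi$ and $\rho$ are totally skew.

A symmetric tensor lies in $\Sym\fg_p$ if and only if all its contractions lie
in~$\fg_p$. For the tensor $(0,\phi,\rho)$, contraction with $(v,0)$ gives
$(0,\iota_v\phi)$, and contraction with $(0,y\wedge z)$ gives the pair
in~(\ref{lifting}).
\end{proof}

Recall that a $3$-form $\phi$ is {\em Killing-Yano\/} if $\nabla\phi$ is a
$4$-form. Such a form is determined by $\phi$ and $\nabla\phi$ at one
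point~\cite[\S1.3]{EL}. The injection in the next theorem is that of~\cite{EL};
we identify its image.

\begin{thm}\label{KY}
For any torsion-free connection, $q\mapsto\phi$ is an isomorphism from $N$ onto
the space of Killing-Yano $3$-forms with $\phi_p\in\fh_p^{[1]}$ at every $p\in M$.
\end{thm}
\begin{proof}
By (\ref{connection}), the components of any $q\in\Sym\fg$ satisfy
$\nabla_a\phi_{bcd}=\rho_{abcd}+R_{cd}{}^e{}_as_{be}$. For a relation,
Lemma~\ref{jets} now shows that $\nabla\phi=\rho$ is a $4$-form. So $\phi$ is a
Killing-Yano form of the stated kind, and it determines~$q$.

Conversely, take such a form and a regular point~$p$. Apply (\ref{key}) with
$v=z$ and $h=\iota_y\phi$, where $\nabla y=0$ at~$p$. The result is
(\ref{lifting}) for $\rho=\nabla\phi$. Hence $(\phi,\nabla\phi)|_p$ defines a
relation. Its Killing-Yano form has the same $1$-jet at $p$ as $\phi$, and so
equals~$\phi$.
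\end{proof}

We shall construct relations by means of the following observation. The {\em
support\/} of a $3$-form $\phi$ at $p$ is the span of the $1$-forms
$\phi(y,z,\cdot\,)$.

\begin{lemma}\label{umbilic}
Let $\phi\in\fh_p^{[1]}$. Suppose there is $\eta\in\Wedge^1_p$ such that
$(\sigma,\sigma\wedge\eta)\in\fg_p$ for every $\sigma$ in the support of~$\phi$.
Then $(\phi,\phi\wedge\eta)$ is a relation.
\end{lemma}
\begin{proof}
We have $\iota_z\iota_y(\phi\wedge\eta)=(\iota_z\iota_y\phi)\wedge\eta
+\eta(z)\,\iota_y\phi-\eta(y)\,\iota_z\phi$. The last two terms lie in~$\fh_p$,
so (\ref{lifting}) holds.
\end{proof}

\section{Isotropy algebras}\label{algebra}

Let $T$ be a Euclidean or Lorentzian vector space. We identify vectors with
$1$-forms, and $2$-forms with skew endomorphisms by $\omega y=\iota_y\omega$.
Thus
$$(a\wedge b)y=\langle a,y\rangle b-\langle b,y\rangle a.$$
We need two published results about a subalgebra $\fk\subseteq\so(E)$ acting
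irreducibly on~$E$.
\begin{itemize}
\item If $E$ is Euclidean, $\fk\neq\so(E)$, and $\fk^{[1]}\neq0$, then $\fk$ is
compact simple, $E$ is its adjoint representation, and $\fk^{[1]}$ is spanned by
the Cartan $3$-form (\cite[Theorem~3.1]{N}; see also~\cite{OR}).
\item If $E$ is Lorentzian, then $\fk=\so(E)$ (see~\cite{DO}).
\end{itemize}
Accordingly, we define a {\em block\/} of a subalgebra $\fh\subseteq\so(T)$ to be
a non-degenerate subspace $E\subseteq T$ together with a subalgebra
$\fk\subseteq\fh\cap\Wedge^2E$, of one of two types:
\begin{itemize}
\item[(S)] $\fk=\so(E)$ and $m=\dim E\geq3$;
\item[(G)] $E$ is Euclidean and is the adjoint representation of a compact simple
$\fk\not\cong\so(3)$.
\end{itemize}
In type (S) we have $\fk^{[1]}=\Wedge^3E$ and $\fk^{[2]}=\Wedge^4E$, of total
dimension $\binom{m+1}4$. In type (G), $\fk^{[1]}=\R\phi$ and $\fk^{[2]}=0$.
Indeed, if $\iota_v\rho=\lambda(v)\phi$ for all $v\in E$, then
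$\lambda(v)\iota_v\phi=0$, so $\lambda=0$.

In both types $\fk$ is semisimple, $E$ is absolutely irreducible, and
\begin{equation}\label{multiplicity}
\mbox{neither $\R$ nor $E$ occurs in the $\fk$-module $\Wedge^2E/\fk$}.
\end{equation}
For (S) this quotient is zero. For (G) the Casimir operator acts on it by twice
its eigenvalue on~$\fk$; see~\cite{K2}.

\begin{lemma}\label{skew}
Let $\fh\subseteq\so(T)$ be a subalgebra.
\begin{enumerate}
\item[(i)] If $\fh$ preserves no null line, then it has blocks $(E_i,\fk_i)$,
with the $E_i$ mutually orthogonal, such that
$\fh^{[j]}=\bigoplus_i\fk_i^{[j]}$ for $j=1,2$. In this case we set $\fr=0$.
\item[(ii)] Suppose $\fh$ preserves a null line $\R e$. Then there are a null
vector $e'$ with $\langle e,e'\rangle=1$ and blocks $(E_i,\fk_i)$, with the $E_i$
mutually orthogonal in $T_0=\{e,e'\}^\perp$, such that
$$\textstyle\fh^{[1]}=\bigoplus_i\fk_i^{[1]}\oplus(e\wedge\fr),\qquad
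\fh^{[2]}=\bigoplus_i\fk_i^{[2]}\oplus(e\wedge\fr^{[1]}).$$
Here $\fr=\fh\cap\Wedge^2U$ and $U=\{y\in T_0\mid e\wedge y\in\fh\}$.
\end{enumerate}
Whenever $\fr=0$, each $\fk_i$ is an ideal of\/~$\fh$.
\end{lemma}
\begin{proof}
(i) Every invariant subspace is non-degenerate, so $T$ is an orthogonal sum of
irreducible subspaces~$E_i$. Let $\fk_i$ be the ideal $\fh\cap\Wedge^2E_i$. A form
in $\fh^{[j]}$ vanishes as soon as two of its arguments lie in different
summands. It is therefore a sum of forms on the~$E_i$, and contracting with
vectors of $E_i$ shows that the $i$th term lies in $\fk_i^{[j]}$.

Discard the summands with $\fk_i^{[1]}=0$. For the others, the image of $\fh$ in
$\so(E_i)$ is irreducible and has a non-zero skew prolongation, so is of type (S)
or~(G). It contains $\fk_i$ as a non-zero ideal, and is simple unless it is the
compact algebra $\so(4)$. The proper ideals of $\so(4)$ have no skew prolongation,
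because their non-zero elements are invertible whereas $\iota_v\phi$
annihilates~$v$. So $\fk_i$ is the whole image.

(ii) Let $\bar\fh$ be the image of $\fh$ in $\so(e^\perp/\R e)$. The kernel of
$\fh\to\bar\fh$ is solvable, so a Levi subalgebra $\mathfrak l\subseteq\fh$ maps
isomorphically onto $[\bar\fh,\bar\fh]$. By complete reducibility, $\mathfrak l$
annihilates $e$ and some vector outside~$e^\perp$. It therefore annihilates a null
vector $e'$ with $\langle e,e'\rangle=1$. Identify $e^\perp/\R e$ with~$T_0$, and
apply (i) to~$\bar\fh$. The resulting $\fk_i$ are semisimple, so they lie in
$\mathfrak l\subseteq\fh$.

If $\phi\in\fh^{[1]}$, then $\phi(v,e,\cdot\,)\in\R e$ for all~$v$. So the
$2$-form $\iota_e\phi$ has rank at most one, and vanishes. Hence
$\phi=\phi_0+e\wedge\omega$ with $\phi_0\in\Wedge^3T_0$ and $\omega\in\Wedge^2T_0$,
and
$$\iota_{e'}\phi=\omega,\qquad
\iota_y\phi=\iota_y\phi_0-e\wedge\omega y\quad\mbox{for }y\in T_0.$$
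Projecting to $\bar\fh$ gives $\phi_0\in\bigoplus\fk_i^{[1]}\subseteq\fh^{[1]}$.
The same formul{\ae} show that $e\wedge\omega\in\fh^{[1]}$ if and only if
$\omega\in\fr$. Similarly, any $\rho\in\fh^{[2]}$ has the form $\rho_0+e\wedge\psi$
with $\rho_0$ and $\psi$ forms on~$T_0$. The condition
$\iota_y\rho_0-e\wedge\iota_y\psi\in\fh^{[1]}$ for $y\in T_0$ says that
$\rho_0\in\bigoplus\fk_i^{[2]}$ and $\psi\in\fr^{[1]}$. Conversely, all such
$\rho$ lie in~$\fh^{[2]}$.

For the last assertion, write $h\in\fh$ as $c\,e\wedge e'+\bar h+e\wedge y$ with
$\bar h\in\bar\fh$ and $y\in T_0$. For $k\in\fk_i$ we have
$[k,h]=[k,\bar h]+e\wedge ky$ and $[k,\bar h]\in\fk_i$. Hence $ky\in U\cap E_i$.
If this intersection is non-zero, then $E_i\subseteq U$ by irreducibility, and so
$\fk_i\subseteq\fr$. Thus $\fr=0$ forces $[k,h]\in\fk_i$.
\end{proof}

The splitting $\phi_0+e\wedge\omega$ is familiar from Lorentzian connections with
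skew torsion~\cite{EG}. Note that $e\wedge\fr$ is intrinsically defined: it is the
radical of the inner product that $\fh^{[1]}$ inherits from~$\Wedge^3T$. We call
it the {\em radical\/} of~$\fh^{[1]}$.

\section{Riemannian and Lorentzian manifolds}\label{main}

In this section $(M,g)$ is Riemannian or Lorentzian, and $\fg$ is any Lie algebra
of Killing fields on~$M$. Taking $\fg=K^1$ makes $N$ the kernel
of~(\ref{quadratic}). Now $\fh_p$ is the isotropy algebra at~$p$. If
$X,H\in\fg$ correspond to $(\sigma,\mu)$ and $(0,h)$, then $[X,H]$ corresponds to
$(h\sigma,[h,\mu])$. So $\fg_p$ is an $\fh_p$-submodule of $T\oplus\Wedge^2T$.

We call $p$ {\em generic\/} if the dimensions of $\fh$, of $\fh^{[1]}$, and of the
radical of $\fh^{[1]}$ are all constant near~$p$. Applying semicontinuity three
times shows that the generic points are open and dense. Near such a point, these
three spaces form smooth bundles.

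\subsection{The kernel}

\begin{thm}\label{kernel}
At every generic point $p$, the sequence
$$0\longrightarrow\fh_p^{[2]}\longrightarrow N\longrightarrow\fh_p^{[1]}
\longrightarrow0$$
is exact. Thus, if Lemma~\ref{skew} applied to $\fh_p$ yields blocks of
type~{\rm(S)} with dimensions $m_1,\dots,m_a$, together with $b$ blocks of
type~{\rm(G)}, then
\begin{equation}\label{dimension}
\dim N=\sum_{i=1}^a\binom{m_i+1}4+b+\dim\fr+\dim\fr^{[1]}.
\end{equation}
In Riemannian signature $\fr=0$, and it suffices that $p$ be regular.
\end{thm}
\begin{proof}
By Lemmas~\ref{jets} and~\ref{skew}, it is enough to verify the hypothesis of
Lemma~\ref{umbilic} for the forms in $\fk_i^{[1]}$ and in $e\wedge\fr$.

First let $(E,\fk)$ be a block. Since $E=\fk T$, it follows from (\ref{key}) that
$E$ lies in the image of the projection $\fg_p\to T$. As $\fk$ is semisimple,
there is a $\fk$-equivariant map $A:E\to\Wedge^2T$ with $(Y,AY)\in\fg_p$ for all
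$Y\in E$. Decompose $A$ according to
$$\Wedge^2T=\Wedge^2E\oplus(E\wedge E^\perp)\oplus\Wedge^2E^\perp.$$
The first component takes values in $\fk\subseteq\fh_p$ by~(\ref{multiplicity}),
so may be subtracted. By Schur's Lemma, the third component vanishes and the
second is $Y\mapsto Y\wedge\eta$ for some $\eta\in E^\perp$. Hence
\begin{equation}\label{transvections}
(Y,Y\wedge\eta)\in\fg_p\quad\mbox{for all }Y\in E.
\end{equation}
Every form in $\fk^{[1]}$ has support in $E$, so this case is complete. We have
used only the regularity of~$p$.

Now let $\phi=e\wedge\omega$ with $0\neq\omega\in\fr$. Its support is
$\R e\oplus V$, where $V=\omega T$. Extend $\phi$ to a local section of the
radical. Lemma~\ref{skew}(ii) applies at each nearby point, and there
$$\langle\iota_y\phi,\iota_z\phi\rangle
=|\omega|^2\langle e,y\rangle\langle e,z\rangle,\qquad|\omega|^2>0.$$
So $e$ extends to a smooth null vector field that spans an $\fh$-invariant line
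at each point. Extend $e'$ smoothly with $\langle e,e'\rangle=1$. Then
$\phi=e\wedge\omega$ near~$p$, where $\omega=\iota_{e'}\phi$. For any vector field
$y\perp e$, the form $\iota_y\phi=-e\wedge\omega y$ is a section of~$\fh$.
Therefore
\begin{equation}\label{extension}
\mbox{each $Y\in V$ extends to a vector field with $e\wedge Y$ a section of $\fh$},
\end{equation}
and we may choose the extension to depend linearly on~$Y$. Apply (\ref{key}) with
$h=e\wedge Y$ and $v=e'$. This gives
$$(Y,\;Y\wedge\eta_0-e\wedge CY)\in\fg_p,\quad\mbox{where }
\eta_0=\nabla_{e'}e\perp e\mbox{ and }CY=\nabla_{e'}Y.$$
The closure of $\exp(\R\omega)$ is a compact torus. It preserves $\fg_p$, fixes
$V^\perp$ pointwise, and fixes no non-zero vector of~$V$. Averaging over it
replaces $\eta_0$ by its component $\eta$ in~$V^\perp$. It also replaces $C$ by an
equivariant map, which must take $V$ into~$V$. Since $e\wedge V\subseteq\fh_p$, we
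conclude that $(Y,Y\wedge\eta)\in\fg_p$ for all $Y\in V$.

Finally, take a unit vector $Y\in V$. The element $e\wedge Y\in\fh_p$ sends $Y$ to
$-e$ and annihilates~$\eta$, because $\eta$ is orthogonal to $e$ and~$V$. Acting
with it on $(Y,Y\wedge\eta)$ gives $(e,e\wedge\eta)\in\fg_p$, as required.
\end{proof}

\subsection{The metrics}

\begin{thm}\label{metrics}
If $N\neq0$, then near each generic point the metric has one of the following
forms.
\begin{enumerate}
\item[(a)] A warped product $g=g_B+f^2g_F$, where $F$ has constant curvature and
dimension at least three.
\item[(b)] A warped product $g=g_B+f^2g_F$, where $F$ is locally a compact simple
Lie group with a bi-invariant metric, or the non-compact dual of such a group.
\item[(c)] A warped plane wave
$$g=g_B+f^2\big(2\,du\,dv+\gamma_{ij}(u)\,dx^idx^j\big)
\quad\mbox{on }B\times\R\times\R^m.$$
Here $u$ is a function on $B$ with $du\neq0$, and $g_B$ is a symmetric tensor on
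$B$ that is positive definite on $\ker du$. The matrices $\gamma(u)$ are positive
definite, and there is a constant matrix $J\neq0$ that is skew with respect to all
of them.
\end{enumerate}
In each case $f$ is a positive function on~$B$. In {\rm(a)} and {\rm(b)}, the base
$B$ may be a point. Conversely, every metric of one of these forms admits a
non-zero relation among its local Killing fields near each point.
\end{thm}
\begin{proof}
Let $p$ be generic. If $\fh_p^{[1]}$ were zero, then $\fh_p^{[2]}$ and $N$ would
vanish too. So either $\fr=0$ and there is a block, or else $\fr\neq0$.

\smallskip\noindent{\em The case $\fr=0$.}
Let $(E,\fk)$ be one of the blocks from Lemma~\ref{skew}, so that $\fk$ is an
ideal of~$\fh_p$. Let $\fm\subseteq\fg$ consist of the Killing fields $\xi_Y$
given by~(\ref{transvections}). It is a $\fk$-module isomorphic to~$E$. At $p$ we
have $\nabla_X\xi_Y=\langle X,Y\rangle\eta$ for $X,Y\in E$. This is symmetric in
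$X$ and $Y$, so $[\fm,\fm]\subseteq\fh_p$. Now $\fh_p/\fk$ is a trivial
$\fk$-module, whereas $\Wedge^2E$ has no trivial summand. Hence
$[\fm,\fm]\subseteq\fk$, and
\begin{equation}\label{subalgebra}\fs=\fk\oplus\fm\end{equation}
is a subalgebra whose local orbit $F$ through $p$ is locally symmetric. In
type~(S), $F$ has constant curvature. In type~(G), (\ref{multiplicity}) shows that
$\Wedge^2\fm\to\fk$ is a multiple of the bracket of~$\fk$. According to the sign
of this multiple, $F$ is locally the compact group, its dual, or flat.

Let $B$ be the common zero set of $\fk$ near~$p$. It is a submanifold with
$T_pB=E^\perp$. The local group generated by $\fs$ gives an equivariant local
diffeomorphism
$$F\times B\to M,\qquad(s\cdot p,\,b)\mapsto s\cdot b.$$
At $b\in B$, the algebra $\fk$ acts trivially on $T_bB$, and acts on the values of
$\fm$ as it does on~$E$. By Schur's Lemma these two subspaces are orthogonal, and
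the metric on the second is $f(b)^2$ times that on~$E$. Equivariance now gives
$g=g_B+f^2g_F$.

\smallskip\noindent{\em The case $\fr\neq0$.}
Let $W=\fr T$ and $m=\dim W$. Regard $\fr$ as a subalgebra of $\fg$, and let
$\Sigma$ be its common zero set near~$p$. This is a Lorentzian submanifold with
$T_p\Sigma=W^\perp$. At $b\in\Sigma$, the algebra $\fr$ acts trivially on
$T_b\Sigma$, and without fixed vectors on the Euclidean normal space~$W_b$. It
preserves the null line $\R e$ from the proof of Theorem~\ref{kernel}, so $e$ is
tangent to~$\Sigma$.

By (\ref{extension}), each $Y\in W$ extends so that $e\wedge Y$ is a section
of~$\fh$. Acting with $r\in\fr$ at $b\in\Sigma$ gives $e\wedge rY\in\fh_b$. For $b$
near $p$, the vectors $rY$ span~$W_b$. Therefore
\begin{equation}\label{null_rotations}e\wedge W_b\subseteq\fh_b.\end{equation}
It follows that $e\wedge\fr$ lies in the radical of $\fh_b^{[1]}$. Since $p$ is
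generic, the dimensions agree and it is the whole radical. Let $\mathcal D$ denote
the orthogonal complement of the supports of all forms in the radical. The local
flows of $\fg$ preserve~$\mathcal D$, and we have just shown that
$\mathcal D=e^\perp\cap T\Sigma$ along~$\Sigma$.

We use (\ref{null_rotations}) at a point other than $p$ to obtain coordinates. Let
$\fn_b\subseteq\fg$ be the subalgebra corresponding to $e\wedge W_b$. It is
abelian, is normalised by~$\fr$, and has no trivial $\fr$-summand. In particular,
its values at any $b'\in\Sigma$ lie in~$W_{b'}$. Choose a curve $b(t)$ in $\Sigma$
with $b(0)=p$ and $\dot b(0)=e'$. Let $X_t\in\fn_{b(t)}$ be a smooth family with
$\nabla X_0=e\wedge Y$ at~$p$. Differentiating $X_t(b(t))=0$ gives
$X_t(p)=-tY+O(t^2)$. So, for a small $t\neq0$, evaluation at $p$ maps $\fn_{b(t)}$
isomorphically onto~$W$. The flows of a basis $\partial_1,\dots,\partial_m$ of this
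abelian algebra identify a neighbourhood of $p$ with an open subset of
$\Sigma\times\R^m$. In these coordinates
$$g=g_\Sigma+G_{ij}\,dx^idx^j,$$
where the $G_{ij}$ are functions on~$\Sigma$, and $\mathcal D=e^\perp\cap T\Sigma$
everywhere. The algebra $\fr$ acts by linear vector fields on $\R^m$, which
preserve $G$ at each point of~$\Sigma$.

Write a field $X\in\fg$ as $X^\Sigma+X^j\partial_j$. The invariance of
$\mathcal D$ and the Killing equation give the following:
\begin{enumerate}
\item[(1)] $w(X^j)=0$ for $w\in\mathcal D$;
\item[(2)] $g_\Sigma(\partial_iX^\Sigma,w)=-G_{ij}\,w(X^j)$ for $w\in T\Sigma$;
\item[(3)] for each fixed $x\in\R^m$, the field $X^\Sigma$ is Killing on~$\Sigma$.
\end{enumerate}
Apply these to the fields $X_k\in\fn_p$ with $\nabla X_k=e\wedge\partial_k$
at~$p$, and put $S^j_k=X_k^j|_\Sigma$. Then $dS^j_k=\delta^j_k\,e$ at~$p$. Set
$u=S^1_1$. By (1), $\ker du=\mathcal D$ near $p$, and each $S^j_k$ is a function
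of~$u$. The derivative $\dot S$ is the identity at~$p$. By (2) and (3), each of
$$H_{ik}\,du,\quad\mbox{where }H_{ik}=G_{ij}\dot S^j_k,$$
is a Killing $1$-form on~$\Sigma$. Put $f^2=H_{11}$, which is positive near~$p$.
If a nowhere zero $1$-form $\sigma$ and a multiple $\lambda\sigma$ are both
Killing, then $d\lambda\odot\sigma=0$, so $\lambda$ is locally constant. Hence
$H/f^2$ is a constant matrix, and $G=f^2\gamma(u)$.

The Killing field on $\Sigma$ dual to $f^2du$ is null, so it annihilates~$u$. It
preserves its own dual form, so it also annihilates~$f$. Write it as
$\partial_v$, and let $B$ be its local orbit space. The tensor
$g_\Sigma-2f^2du\,dv$ is invariant under $\partial_v$ and has $\partial_v$ in its
kernel, so it descends to~$B$. This gives~(c), with $J$ any non-zero element
of~$\fr$.

\smallskip\noindent{\em The converse.}
In (a) and (b), the local Killing fields of $F$ satisfy a non-zero relation by
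Theorem~\ref{kernel}. They are also Killing fields for~$g$. Read as an identity
between contravariant tensors, a relation does not involve the metric, so it
persists.

In (c), choose $S^{ij}(u)$ with $\dot S=\gamma^{-1}$ and vanishing at some value
of~$u$. Then
$$\partial_v,\qquad\partial_j,\qquad
X^i=x^i\partial_v-S^{ij}\partial_j,\qquad X_J=J^j{}_i\,x^i\partial_j$$
are linearly independent Killing fields. The matrix $J\gamma^{-1}$ is skew, hence
so is~$JS$. Therefore
$$\partial_v\odot X_J=J^j{}_i\,X^i\odot\partial_j,$$
which is a non-zero relation.
\end{proof}

The fields $\partial_v,\partial_j,X^i$ span the usual Heisenberg algebra of a
plane wave; see, for example,~\cite{DGHZ}. In Riemannian signature, the local
structure just found gives a global decomposition of the kernel.

\begin{cor}\label{ideals}
If $g$ is Riemannian, then $N=\bigoplus_iN_i$, where $N_i\subseteq\Sym\fs_i$ for
certain ideals $\fs_i$ of\/~$\fg$. For each $i$, either
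\begin{itemize}
\item $\fs_i$ is $\so(m+1)$, $\so(m,1)$, or $\so(m)\ltimes\R^m$ with $m\geq3$, and
$\dim N_i=\binom{m+1}4$; or
\item $\fs_i$ is $\fk\oplus\fk$, $\fk\otimes\C$, or $\fk\ltimes\R^{\dim\fk}$ with
$\fk$ compact simple, and $\dim N_i=1$.
\end{itemize}
\end{cor}
\begin{proof}
Let $\fs_i$ be the subalgebra (\ref{subalgebra}) for the $i$th block. Let $N_i$ be
spanned by $\fk_i^{[2]}$ and the relations $(\phi,\phi\wedge\eta)$ with
$\phi\in\fk_i^{[1]}$. All contractions of these tensors lie in~$\fs_i$, and
Theorem~\ref{kernel} shows that $N=\bigoplus N_i$. Both $T/E_i$ and $\fh_p/\fk_i$
are trivial $\fk_i$-modules. So $\fg$ is the direct sum of $\fs_i=[\fk_i,\fg]$ and
the centraliser of~$\fk_i$. This centraliser normalises $[\fk_i,\fg]$, so $\fs_i$
is an ideal.
\end{proof}

\subsection{Four dimensions}

\begin{cor}\label{four}
On a Riemannian or Lorentzian four-manifold whose Weyl tensor is not identically
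zero, the mapping \eqref{quadratic} is injective.
\end{cor}
\begin{proof}
It suffices to show that the metrics of Theorem~\ref{metrics} are conformally flat
when $n=4$, since the generic points are dense. In (a) and (b), the fibre has
constant curvature and $\dim B\leq1$, so this is clear. In (c) we must have $m=2$
and $\dim B=1$. Then $f=f(u)$, and $\gamma(u)=c(u)^2\gamma_0$ for a constant
matrix~$\gamma_0$. Adding a function of $u$ to $v$ removes~$g_B$. With
$d\tilde u=c^{-2}du$, we obtain $g=f^2c^2(2\,d\tilde u\,dv+\gamma_0)$.
\end{proof}

In particular, on a non-flat vacuum spacetime with $d$ independent Killing fields,
the decomposable Killing $2$-tensors form a space of dimension exactly $d(d+1)/2$.

\subsection{Special holonomy}

\begin{cor}\label{holonomy}
Suppose $g$ is Riemannian, with irreducible holonomy algebra $\hol\neq\so(n)$. Then
\eqref{quadratic} is injective unless $M$ is locally a compact simple Lie group
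with a bi-invariant metric, or the dual of such a group.
\end{cor}
\begin{proof}
For a Killing field $X$, the class of $\nabla X$ in $\Wedge^2/\hol$ is parallel
by~(\ref{connection}). Hence $\fh_p$ lies in the normaliser of $\hol$, as
in~\cite{K1}. If $N\neq0$, this irreducible normaliser has a non-zero skew
prolongation, so is of type (S) or~(G). It contains $\hol$ as a non-zero ideal.

In type (S) this forces $n=4$ and $\hol=\su(2)$. Then $g$ is Ricci-flat, hence flat
by Corollary~\ref{four}, which is a contradiction. In type (G), $\hol$ is the
adjoint representation of a simple algebra of rank at least two, so is not
transitive on the unit sphere. By the Berger-Simons theorem~\cite{S}, $M$ is locally
symmetric. By (\ref{multiplicity}), its curvature is a non-zero multiple of that of
the group.
\end{proof}

An irreducible locally symmetric space with holonomy algebra $\so(n)$ has constant
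curvature. So Corollary~\ref{holonomy} includes \cite[Corollary~3]{EL}. It applies
equally to irreducible K\"ahler metrics with $n\geq4$, and to metrics with
holonomy $G_2$ or $\mathrm{Spin}(7)$.

\subsection{Compact homogeneous spaces}

\begin{cor}
On a compact simply connected homogeneous Riemannian manifold, \eqref{quadratic} is
injective if and only if no de~Rham factor is a round sphere of dimension at least
three or a simple Lie group with a bi-invariant metric.
\end{cor}
\begin{proof}
Any such factor supplies a relation. Conversely, suppose that $N\neq0$ for
$\fg=K^1$, and let $\fs$ be an ideal from Corollary~\ref{ideals}. Since $\fg$ is
compact, $\fs$ is $\so(m+1)$ or $\fk\oplus\fk$, and $\fg=\fs\oplus\mathfrak c$ for
a commuting ideal~$\mathfrak c$. In the warped product of Theorem~\ref{metrics},
the fields in $\mathfrak c$ are tangent to $B$, and they span its tangent spaces by
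homogeneity. They preserve the length of each $\xi_Y$, so $f$ is constant. Thus $F$
is a local Riemannian factor. The metric is analytic, complete, and simply
connected, so $F$ extends to a de~Rham factor.
\end{proof}

\subsection{Cahen-Wallach spaces}
These are the Lorentzian symmetric spaces~\cite{CW} with metric
$2\,du\,dv+A(x,x)\,du^2+|dx|^2$, where $A$ is an invertible symmetric matrix. Let
$m_1,m_2,\dots$ be the multiplicities of the eigenvalues of~$A$. The isotropy
algebra consists of all null rotations $e\wedge y$ together with
$\fr=\bigoplus\so(m_i)$. By (\ref{dimension}), the kernel of (\ref{quadratic}) has
dimension
$$\sum_i\left[\binom{m_i+1}4+\binom{m_i}2+\binom{m_i}3\right]
=\sum_i\binom{m_i+2}4.$$
So (\ref{quadratic}) is injective exactly when the eigenvalues of $A$ are distinct.

\section{Appendix: higher index and higher degree}\label{appendix}

\subsection{Index two}
Lemma~\ref{jets} and Theorem~\ref{KY} hold in every signature, but
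Theorem~\ref{kernel} does not.

\begin{thm}
On flat\/ $\R^7$ with a metric of index two, there is a Lie algebra of Killing
fields with $N=0$ and with $\fh_p^{[1]}\neq0$ at every point~$p$.
\end{thm}
\begin{proof}
Take the metric $2\,du_1dv_1+2\,du_2dv_2+dz_0^2+dz_1^2+dz_2^2$, and put $u_0=1$. For
$a,b\in\{0,1,2\}$, consider the Killing $1$-forms
$$P_{ab}=u_a\,du_b-u_b\,du_a,\qquad L_{ab}=u_a\,dz_b-z_b\,du_a.$$
The only non-zero brackets of the dual vector fields are
$[L_{ab},L_{cd}]=-\delta_{bd}P_{ac}$. So the $P_{ab}$, together with the forms
$\sum c_{ab}L_{ab}$ for trace-free matrices~$c$, span a Lie algebra~$\fg$.

Given $p$, set $\lambda_i=u_i-u_i(p)$ for $i=1,2$, and
$\zeta=\sum_bu_b(p)(z_b-z_b(p))$. The forms
$$\lambda_1d\lambda_2-\lambda_2d\lambda_1\quad\mbox{and}\quad
\lambda_i\,d\zeta-\zeta\,d\lambda_i$$
vanish at~$p$. They lie in $\fg$, because the trace to be checked is
$\lambda_i(p)=0$. Their derivatives show that
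$du_1\wedge du_2\wedge d\zeta\in\fh_p^{[1]}$.

Now evaluate $P$ and $L$ on a tangent vector. We may identify $P$ with the cross
product $w=u\times\dot u\in\R^3$. For $w\neq0$, the columns of $L$ are arbitrary
vectors in the span of $u$ and~$\dot u$. So the values $(w,L)$ are dense among the
pairs with $w^tL=0$. A relation in $\fg$ is a quadratic polynomial $q(w,L)$ that
vanishes on these pairs and is unchanged when a scalar matrix is added to~$L$. It
therefore vanishes whenever $w$ is a left eigenvector of~$L$.

Rescaling $w$ shows that each of the three bihomogeneous components of $q$ vanishes
on such pairs. The components depending on $w$ alone, or on $L$ alone, must then be
zero. The bilinear component vanishes for all $w$ whenever $L$ has three distinct
real eigenvalues. This is an open condition on $L$, so $q=0$.
\end{proof}

Products with flat space give examples of any higher index. The algebra used here
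is a proper subalgebra of~$K^1$. We do not know whether Theorem~\ref{kernel} holds
in higher index for the algebra of all local Killing fields.

\subsection{Degree four}
The algebras $\su(4)$ on $S^7$ and $\su(3)\ltimes\R^7$ on $\C^3\oplus\R$ have the
same isotropy representation, but only the second has a relation of degree four.

For the second algebra, the conserved quantities include the momentum $v\in\C^3$
and the trace-free part $L$ of $zv^*-vz^*$. Fix $0\neq c\in\C^3$, and put
$w=\overline{v\times c}$ and $w'=\overline{v\times w}$. The vectors $v,w,w'$ are
mutually orthogonal, so $w'^*Lw=0$. The left hand side is a non-zero quartic
polynomial in $v$ and~$L$, and so gives a relation.

For the first algebra, the conserved quantity is the trace-free part of
$zv^*-vz^*$, now with $z,v\in\C^4$. Its values form a conjugation-invariant set
containing an open subset of a root hyperplane in a Cartan subalgebra. A polynomial
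vanishing on this set vanishes on all six root hyperplanes of every Cartan
subalgebra. It is therefore zero, or has degree at least six.

\end{document}
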